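\documentclass[aps,amsmath,amssymb,twocolumn]{revtex4}
\begin{document}

\title{Sharp explosion threshold for matter-wave bright solitons in an expulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The virial identity and a sharp interpolation inequality are used to find, without a trial function, the number of atoms below which a bright soliton must explode in an expulsive potential. The rms width of every finite-width, finite-energy solution of the quasi one-dimensional Gross-Pitaevskii equation is shown to obey $d^2\sigma/dt^2\ge\omega_z^2[1-(N/N_c)^4]\sigma$, and equality is attained for each $N$. Here $N_c|a_s|=c\,a_0\sqrt{\omega_z/\omega_\perp}$ with $2.165<c<2.175$, which excludes the value $2.199$ of the sech model. An expanding cloud can be turned back if and only if $N>N_c$. The threshold of the exact one-dimensional $N$-body dynamics is proved to lie within one atom of $N_c$. For states near the transverse ground state, $N_c$ is also the threshold of the three-dimensional equation in the limit $\omega_z/\omega_\perp\to0$, over times of order $\omega_\perp/\omega_z^2$. For the parameters of the Paris experiment, $0.972\,\mu{\rm m}<N_c|a_s|<0.977\,\mu{\rm m}$.
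\end{abstract}
\maketitle

A wave packet can resist spreading when a focusing nonlinearity opposes its dispersion. In a Bose-Einstein condensate this nonlinearity comes from collisions with a negative scattering length $a_s$, and the resulting packet is a bright soliton. An external potential that pulls the atoms apart competes with the attraction. When the number of atoms $N$ is too small, the width of the packet runs away and the soliton is said to explode.

Bright solitons of $^7$Li were produced in 2002 in Paris \cite{1} and at Rice University \cite{2}. The Paris soliton moved in a guide of transverse frequency $\omega_\perp$ with an expulsive axial potential $-\frac12m\omega_z^2z^2$. We measure lengths in $a_0=\sqrt{\hbar/m\omega_\perp}$ and time in $1/\omega_\perp$, and write
\[
\lambda=\omega_z/\omega_\perp,\qquad \gamma=|a_s|/a_0,\qquad \kappa=N\gamma .
\]
With transverse radius $\rho$, axial coordinate $s$ and time $\tau$, the Gross-Pitaevskii (GP) equation for a wave function of unit norm is
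\begin{equation}
iU_\tau=-\tfrac12\nabla^2U+\tfrac12(\rho^2-\lambda^2s^2)U-4\pi\kappa|U|^2U. \tag{1}
\end{equation}
Projection on the transverse ground state $\phi_0=\pi^{-1/2}e^{-\rho^2/2}$ gives the quasi one-dimensional (Q1D) equation
\begin{equation}
iu_\tau=-\tfrac12u_{ss}-\tfrac12\lambda^2s^2u-2\kappa|u|^2u,\qquad \|u\|=1, \tag{2}
\end{equation}
where $\|\cdot\|$ is the $L^2$ norm.

The explosion has been studied by several authors. Carr and Castin \cite{3} and Ali and Talukdar \cite{4} used a sech profile of width $a$, for which
\begin{equation}
\ddot a=\lambda^2a+\frac{4}{\pi^2a^3}-\frac{4\kappa}{\pi^2a^2}. \tag{3}
\end{equation}
The right side is positive for all $a$ exactly when $\kappa<c_{\rm var}\sqrt\lambda$, with $c_{\rm var}=(4/3)^{3/4}\sqrt\pi=2.199\ldots$. Salasnich \cite{5} and Parker et al.\ \cite{6} included the transverse motion in numerical work. Carles \cite{7,8} developed the rigorous theory of (1) and (2), and showed that a sufficiently strong expulsive potential prevents collapse. To our knowledge no sharp explosion criterion valid for all solutions has been given.

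The variational threshold rests on three approximations: a fixed profile, the mean field, and a frozen transverse state. Our aim is to remove them in turn. We shall replace (3) by an optimal inequality that holds for every solution of (2), and thereby obtain the exact critical number $N_c$. We shall then show that quantum fluctuations shift it by at most one atom, and that it is asymptotically exact for (1). Combining the virial identity \cite{9} with a sharp inequality is a method taken from the theory of collapse \cite{10,11}.

We work in the space $\Sigma$ of functions with finite norm, kinetic energy and second moment. For data in $\Sigma$, (2) has a unique global solution, which is continuous in $\Sigma$ and depends continuously on the data (Proposition 2.4 and Corollary 2.6 of ref.~\cite{7}). If $\ddot\xi=\lambda^2\xi$, then $e^{-i[\dot\xi s+\vartheta(\tau)]}u(s+\xi,\tau)$ is again a solution for a suitable real $\vartheta$. The center of mass obeys this equation for $\xi$, so we may keep it at rest at the origin. Let
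\[
T=\int|f_s|^2ds,\quad X=\int s^2|f|^2ds,\quad P=\int|f|^4ds,
\]
and, for $\Omega>0$,
\begin{equation}
K_\Omega[f]=T+\Omega^2X-\kappa P. \tag{4}
\end{equation}
For $\|f\|=1$ we have $TX\ge\frac14$ and $P\le\sup|f|^2\le\sqrt T$. The rms width $\sigma=X[u]^{1/2}$ satisfies the virial identities
\begin{equation}
\sigma\dot\sigma={\rm Im}\int s\,u^\star u_s\,ds,\qquad
\sigma\ddot\sigma+\dot\sigma^2=K_\lambda[u]. \tag{5}
\end{equation}
We remove the chirp by setting $v=u\,e^{-i\dot\sigma s^2/2\sigma}$. The first identity gives $T[v]=T[u]-\dot\sigma^2$. Hence, for any $\Omega$,
\begin{equation}
\sigma\ddot\sigma=K_\lambda[v]=(\lambda^2-\Omega^2)\sigma^2+K_\Omega[v]. \tag{6}
\end{equation}
Equation (6) is exact. It reduces to (3) if $v$ is replaced by a sech, for which $\sigma=\pi a/\sqrt{12}$.

Instead of making this replacement we define
\begin{equation}
c=\inf_{f\in\Sigma,\ \|f\|=1}\frac{T+X}{P}. \tag{7}
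\end{equation}
Since $P\le\sqrt T$, a minimizing sequence is bounded in $\Sigma$. The embedding of $\Sigma$ in $L^2\cap L^4$ is compact, so the infimum is attained. The modulus $f_*$ of a minimizer is again a minimizer, and it solves
\begin{equation}
-f_*''+s^2f_*-2cf_*^3=\mu f_* \tag{8}
\end{equation}
for some real $\mu$. It is therefore smooth and strictly positive. Its mean position is zero, since otherwise a translation would lower $X$. Rescaling (7) gives the sharp inequality
\begin{equation}
T+\Omega^2X\ge c\sqrt\Omega\,P\qquad(\|f\|\le1), \tag{9}
\end{equation}
with equality for $f_\Omega(s)=\Omega^{1/4}f_*(\sqrt\Omega\,s)$. The choice $\Omega=(\kappa/c)^2$ makes $K_\Omega[v]\ge0$ in (6), and we obtain
\begin{equation}
\ddot\sigma\ge\lambda^2\left[1-\left(\frac N{N_c}\right)^4\right]\sigma,\qquad
N_c|a_s|=c\sqrt\lambda\,a_0. \tag{10}
\end{equation}
This holds for every solution, every time and every $N$. The solution that starts from $f_\Omega$ has $\dot\sigma(0)=0$ and gives equality at $\tau=0$, so the coefficient cannot be improved for any $N$.

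The number $N_c$ separates two kinds of dynamics. For $N\le N_c$ the width of every solution is convex in time, and an expanding cloud never turns back. For $N<N_c$ and $\dot\sigma(0)\ge0$, integration of (10) gives
\begin{equation}
\sigma(\tau)\ge\sigma(0)\cosh\left(\lambda\tau\sqrt{1-(N/N_c)^4}\right). \tag{11}
\end{equation}
For $N>N_c$ the solution through $f_\Omega$ expands, comes to rest at $\tau=0$, and then contracts. Thus $N_c$ is the exact form of the criterion read off from (3). By (7), no trial function of fixed shape can give a smaller value.

We next determine $c$. Optimizing the quotient in (7) over dilations of a given profile yields
\begin{equation}
c^4\le\frac{256}{27}\,\frac{T^3X}{P^4}. \tag{12}
\end{equation}
The sech profile gives $c_{\rm var}^4$ on the right. For $f=\frac{\sqrt3}2\,{\rm sech}^2s$ one has
\[
T=\frac45,\qquad X=\frac{\pi^2-6}{12},\qquad P=\frac{18}{35}.
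\]
Then $c^4<22.3777$, while $2.175^4>22.3788$.

A lower bound has to cover all profiles. For this we use the cumulative mass
\begin{equation}
\eta(s)=\int_{-\infty}^sf^2\,ds'-\frac12, \tag{13}
\end{equation}
as in transport proofs of one-dimensional Gagliardo-Nirenberg inequalities \cite{12}. Take $f=f_*$. Let $\Phi$ be the standard normal distribution function, define $y(s)$ by $\Phi(y)=\eta+\frac12$, and put $R=\Phi'(y)$. Then $y'=f^2/R$ and $R'=-yf^2$. With respect to the weight $f^2ds$, the variable $\eta$ is uniform and $y$ is standard normal, so that
\[
\langle\eta^2\rangle=\frac1{12},\qquad\langle y^2\rangle=1,\qquad
\langle\eta y\rangle=\frac1{2\sqrt\pi}.
\]
For positive constants $k,\alpha,\beta$ we expand
\[
\int\left\{[f'+(k\eta+\alpha y)f]^2+(s-\beta y)^2f^2\right\}ds\ge0
\]
and integrate the cross terms by parts. There are no boundary terms. Indeed, $(k\eta+\alpha y)f^2$ is integrable and so vanishes along a sequence at each end, and $sR\to0$ because $syf^2$ is integrable. The result is
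\begin{align}
T+X-kP\ge{}&\int\left(\frac{\alpha f^4}{R}+2\beta R\right)ds\notag\\
&-\frac{k^2}{12}-\frac{k\alpha}{\sqrt\pi}-\alpha^2-\beta^2. \tag{14}
\end{align}
The integrand is at least $2\sqrt{2\alpha\beta}\,f^2$. With $k=2.165$, $\beta=0.54$ and $\alpha=2\beta^3$, the right side of (14) therefore exceeds
\[
1.1664-0.39061-0.38468-0.09918-0.2916>0 .
\]
The left side equals $(c-k)P$. We have proved that
\begin{equation}
2.165<c<2.175. \tag{15}
\end{equation}

The exact threshold also differs in character from the variational one. At its threshold (3) has a static solution, and just below it the width can linger for an arbitrarily long time. For (2) there is no such slowing down. We claim that there is a universal constant $C$ with the following property. If $N\le N_c$, then on any time interval of length $C/\lambda$ the largest width of any solution is at least twice its smallest.

To prove this, scale to $\lambda=1$. Suppose that the claim fails for solutions $u_n$ with couplings $\kappa_n\le c$, on intervals of length $L_n\to\infty$. Each $\sigma_n$ is convex and varies by less than a factor of two. Hence $\dot\sigma_n/\sigma_n=O(1/L_n)$ on the middle half of the interval, and $\ddot\sigma_n/\sigma_n=O(1/L_n^2)$ at some time $\tau_n$ in the middle third. At that time (6) gives
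\[
T[v_n]+(1-o(1))X[v_n]\le c\sqrt{T[v_n]} .
\]
So $v_n$ is bounded in $\Sigma$ and $K_1[v_n]\to0$. Along a subsequence $\kappa_n$ converges, and $v_n$ converges weakly in $\Sigma$ and strongly in $L^2\cap L^4$. By (7), the limiting coupling is $c$ and $T+X$ does not drop in the limit. The convergence is therefore strong in $\Sigma$. The chirps tend to zero, so $u_n(\tau_n)$ has the same limit.

A change of $\kappa$ amounts to a change of amplitude, so continuous dependence applies. It shows that the solution $u$ issuing from the limit has constant width for $|\tau|\le1$. By (6), $u(\tau)$ minimizes (7) at all these times. Then $T[u]=T[|u|]$ with $|u|>0$, so the phase of $u$ is independent of $s$ and there is no current. Thus $f=|u|$ is independent of time, and (2) requires
\[
-f''-s^2f-4cf^3=\mu'f
\]
with a constant $\mu'$. But $f$ also solves (8). Subtraction shows that $s^2+cf^2$ is constant, which is impossible. The claim follows.

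As a consequence, the width of every solution with $N\le N_c$ grows at least exponentially, whatever its initial chirp. If $\sigma$ never increased, it would tend to zero with $\ddot\sigma$ integrable. This cannot happen, because (6), $P\le\sqrt T$ and $T\ge1/4\sigma^2$ make $\ddot\sigma$ large when $\sigma$ is small. Once $\sigma$ increases, it doubles in each interval of length $C/\lambda$.

We now give up the mean field. The Hamiltonian behind (2) is that of the attractive one-dimensional Bose gas \cite{13},
\begin{equation}
H=\frac12\sum_j(p_j^2-\lambda^2s_j^2)-2\gamma\sum_{j<k}\delta(s_j-s_k). \tag{16}
\end{equation}
The commutator theorem \cite{14}, with the corresponding confining Hamiltonian as comparison operator, gives a unitary evolution that preserves $\Sigma$. We measure the width about the center of mass $\bar s$, so that $N\sigma^2=\langle\sum_j(s_j-\bar s)^2\rangle$. The counterpart of (4) is
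\begin{equation}
{\cal K}_\Omega=\sum_j(p_j^2+\Omega^2s_j^2)-2\gamma\sum_{j<k}\delta(s_j-s_k). \tag{17}
\end{equation}
It is the sum of a center-of-mass oscillator, whose lowest eigenvalue is $\Omega$, and a relative part ${\cal K}^{\rm rel}_\Omega$. Let ${\cal E}(\Omega)$ be the lowest eigenvalue of the latter. It is continuous and strictly increasing in $\Omega$.

The $\delta$ function scales as an inverse length, so the virial identity reads $N(\sigma\ddot\sigma+\dot\sigma^2)=\langle{\cal K}^{\rm rel}_\lambda\rangle$. We remove the chirp with the factor $\exp[-i(\dot\sigma/2\sigma)\sum_j(s_j-\bar s)^2]$, as in (6), and find
\[
\sigma\ddot\sigma\ge(\lambda^2-\Omega^2)\sigma^2+{\cal E}(\Omega)/N .
\]
If $\Omega_N$ denotes the zero of ${\cal E}$, which we locate below, then every state in $\Sigma$ obeys
\begin{equation}
\ddot\sigma\ge(\lambda^2-\Omega_N^2)\,\sigma. \tag{18}
\end{equation}
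The ground state of ${\cal K}_{\Omega_N}$ is positive and symmetric. Taken as initial state, it gives $\dot\sigma(0)=0$ and equality in (18) at $\tau=0$.

Trial states bound ${\cal E}$ from above, as in ref.~\cite{15}. In the product state $\prod_jf_\Omega(s_j)$ the expectation of ${\cal K}^{\rm rel}_\Omega$ is $(N-1)K_\Omega[f_\Omega]$. Therefore
\begin{equation}
{\cal E}(\Omega)\le0\quad{\rm for}\quad\Omega=(N\gamma/c)^2. \tag{19}
\end{equation}

For a lower bound we shall show that
\begin{equation}
{\cal K}_\Omega\ge Ne(\Omega),\qquad e(\Omega)=\min_{\|f\|=1}K_\Omega[f]. \tag{20}
\end{equation}
The minimum is attained by a smooth positive $f$, for the same reasons as in (7). It satisfies
\[
-f''+\Omega^2s^2f-2\kappa f^3=\mu f,\qquad e=\mu+\kappa P,
\]
with a new constant $\mu$. Define $\eta$ by (13) and put $h=-f'/f-\kappa\eta$. The equation for $f$ gives
\begin{align}
f^2h'&=f'^2+(\mu-\Omega^2s^2)f^2+\kappa f^4,\tag{21a}\\
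(f^2h')'&=-2\Omega^2sf^2. \tag{21b}
\end{align}
Thus $f^2h'$ is integrable, increasing for $s<0$ and decreasing for $s>0$. It follows that $h'>0$. For $|z|<\frac12$ let
\[
W(s,z)=h'(s)+\Omega^2s^2-[h(s)+\kappa z]^2 .
\]
From (21b) we have $h''+2\Omega^2s=2(h+\kappa\eta)h'$, and so
\[
\partial_sW=2\kappa h'(s)\,[\eta(s)-z].
\]
The minimum $w(z)$ of $W$ over $s$ is therefore reached where $\eta(s)=z$. By (21a) it equals $\mu+\kappa f(s)^2$ there. Since $d\eta=f^2ds$,
\begin{equation}
\int_{-1/2}^{1/2}w(z)\,dz=\mu+\kappa P=e. \tag{22}
\end{equation}
Moreover $w$ is concave, being a minimum of concave functions of $z$.

In the many-body problem the role of $\eta$ is played by the rank of an atom,
\[
z_j=\frac1{2N}\sum_{k\ne j}{\rm sgn}(s_j-s_k).
\]
For almost every configuration, $z_1,\dots,z_N$ are the midpoints of $N$ equal subintervals of $(-\frac12,\frac12)$, in some order. Also $\kappa\,\partial_jz_j=\gamma\sum_{k\ne j}\delta(s_j-s_k)$. For a smooth normalized $\Psi$ of compact support, integration by parts gives
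\begin{align}
\langle{\cal K}_\Omega\rangle={}&\sum_j\big\|[\partial_j+h(s_j)+\kappa z_j]\Psi\big\|^2\notag\\
&+\Big\langle\sum_jW(s_j,z_j)\Big\rangle. \tag{23}
\end{align}
With $h$ replaced by a linear function, these squares are the ones behind the solvable model of Beau et al.\ \cite{16}. With our $h$, the last term is at least the sum of $w$ over the $N$ midpoints. The value of a concave function at the midpoint of an interval is at least its mean over that interval. By (22) the sum is at least $Ne$. Such $\Psi$ are dense in $\Sigma$, so (20) is proved, and ${\cal E}(\Omega)\ge Ne(\Omega)-\Omega$.

We apply this at $\Omega=[(N+1)\gamma/c]^2$, where $\kappa=\theta c\sqrt\Omega$ with $\theta=N/(N+1)$. Inequality (9) with $\Omega/b^2$ in place of $\Omega$ reads $c\sqrt\Omega\,P\le bT+b^{-3}\Omega^2X$. Take $b=1+1/(3N)$, for which $b^{-3}\le1-1/N+2/(3N^2)$. Using $TX\ge\frac14$ we get
\[
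e\ge\Omega\sqrt{(1-\theta b)(1-\theta b^{-3})}
\ge\frac{2\Omega}{3(N+1)}\sqrt{\frac{3N-1}{N}} .
\]
This is at least $\Omega/N$ when $3N^2-22N-9\ge0$, that is, for $N\ge8$. Then ${\cal E}(\Omega)\ge0$. Together with (19) this gives
\begin{equation}
\left(\frac{N}{N_c}\right)^2\le\frac{\Omega_N}{\lambda}\le\left(\frac{N+1}{N_c}\right)^2,\qquad N\ge8. \tag{24}
\end{equation}
For $8\le N<N_c-1$, every many-body state, however correlated, obeys (10) and (11) with $N+1$ in place of $N$. For $N>N_c$ some states are turned back. The quantum threshold is thus within one atom of $N_c$.

It remains to release the transverse motion. For data in $\Sigma$, (1) has a unique solution, which conserves norm and energy and exists as long as it stays bounded in $\Sigma$ \cite{8}. We again keep the axial center of mass at rest and denote the axial rms width by $\sigma$. Let $H_\perp=\frac12(\rho^2-\nabla_\perp^2)$, and let $\epsilon=\langle H_\perp\rangle-1\ge0$ be the transverse excitation energy per atom. With $V=Ue^{-i\dot\sigma s^2/2\sigma}$, the analog of (6) is
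\begin{equation}
\sigma\ddot\sigma=(\lambda^2-\Omega^2)\sigma^2+A[V]-2\pi\kappa Q, \tag{25}
\end{equation}
where $A[V]=\|V_s\|^2+\Omega^2\|sV\|^2$ and $Q=\int|U|^4$.

Write $V=\phi_0f(s)+V_\perp$, with $V_\perp$ orthogonal to $\phi_0$ at each $s$. Then $A[V]=A[\phi_0f]+A[V_\perp]$, and (9) gives
\[
2\pi\int|\phi_0f|^4\le\frac{A[\phi_0f]}{c\sqrt\Omega}.
\]
For any $G\in\Sigma$, the planar Ladyzhenskaya inequality and the bound $\sup_s\int|G|^2d^2\rho\le\|G\|\,\|G_s\|$ give
\begin{equation}
\int|G|^4\le\tfrac12\|G\|\,\|G_s\|\,\|\nabla_\perp G\|^2. \tag{26}
\end{equation}
Since $H_\perp\ge2$ on the excited modes, $\|\nabla_\perp V_\perp\|^2\le4\epsilon$. Also $\Omega\|V_\perp\|^2\le A[V_\perp]$. Hence
\[
2\pi\int|V_\perp|^4\le\frac{4\pi\epsilon\,A[V_\perp]}{\sqrt\Omega}.
\]
The triangle inequality in $L^4$ and H\"older's inequality combine the two bounds into
\[
2\pi Q\le\frac{B\,A[V]}{c\sqrt\Omega},\qquad B=[1+(4\pi c\epsilon)^{1/3}]^3 .
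\]
With $\sqrt\Omega=\kappa B/c$ in (25) we obtain
\begin{equation}
\ddot\sigma\ge\lambda^2\left[1-B^4(N/N_c)^4\right]\sigma. \tag{27}
\end{equation}

To control $\epsilon$ we use $Y=\|(\partial_s-i\lambda s)U\|^2$. This operator is a combination of those used by Carles \cite{7}. If $E$ is the conserved energy per atom, then
\[
F\equiv\epsilon+\tfrac12Y-2\pi\kappa Q=E-1+\lambda^2\sigma^2-\lambda\sigma\dot\sigma ,
\]
and the virial identity gives $\dot F=-\lambda(Y-2\pi\kappa Q)$. Inequality (26) with $G=Ue^{-i\lambda s^2/2}$ gives $Q\le(1+\epsilon)\sqrt Y$. As long as $\epsilon\le1$, it follows that
\[
\dot F\le4\pi^2\kappa^2\lambda,\qquad F\ge\epsilon+\tfrac14Y-16\pi^2\kappa^2 ,
\]
and therefore
\begin{equation}
\epsilon+\tfrac14Y\le\epsilon(0)+\tfrac12Y(0)+4\pi^2\kappa^2(4+\lambda\tau). \tag{28}
\end{equation}

Now let $N\le N_c$, so that $4\pi^2\kappa^2<187\lambda$. Suppose that $\lambda$ and $\epsilon(0)+Y(0)$ are at most $\delta<10^{-3}$. For $0\le\tau\le\delta/\lambda^2$ the right side of (28) is below $10^3\delta<1$, so by continuity (28) holds throughout this interval. Since also $\dot\sigma\le\lambda\sigma+\sqrt Y$, the solution stays bounded in $\Sigma$ and does not collapse. Thus $B=1+O(\delta^{1/3})$ in (27).

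For any fixed $N/N_c<1$ and small enough $\delta$, every such cloud with $\dot\sigma(0)\ge0$ therefore expands exponentially, at a rate of order $\lambda$, up to the time $\delta/\lambda^2$. The number of e-foldings diverges as $\lambda\to0$. Conversely, fix $N/N_c>1$ and take $U(0)=\phi_0f_\Omega$ with $\Omega=(\kappa/c)^2$. This state has $\epsilon(0)=0$ and $Y(0)=O(\lambda)$. Equation (25) reduces to (6) at $\tau=0$, so the width has a strict maximum there. In this sense $N_c$ is the threshold of (1) in the limit $\lambda\to0$.

For the Paris parameters $a_0=1.43\,\mu$m and $\lambda=70/710$, (10) and (15) give
\begin{equation}
0.972\,\mu{\rm m}<N_c|a_s|<0.977\,\mu{\rm m}. \tag{29}
\end{equation}
The sech formula gives $0.987\,\mu$m, quoted as $0.98$ in ref.~\cite{4}. With $|a_s|=0.21$ nm, the exact Q1D threshold lies between $4629$ and $4651$ atoms, against $4702$ for the sech. In that trap $\kappa\approx0.7$ and transverse effects are larger than this correction \cite{3,6}. The constants in (27) and (28) are too crude to estimate them.

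Our statements concern the rms width, which is the quantity followed by (3), and not the peak density. We also make no claim of stability for $N>N_c$, where atoms can still leave by the tunneling described in ref.~\cite{3}. Within these limits, the explosion criterion of the variational model becomes a sharp law for all states of the Q1D gas, and it holds beyond the mean field to within one atom.

\end{document}
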